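\documentclass{amsart}
\title{Digit moves and Coleman power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-classification: 11S31.\\ \indent Keywords: formal additive
group, additive power series, Coleman power series, digit expansions}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\MMM}{{\mathcal{M}}}
\newcommand{\HHH}{{\mathcal{H}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\tK}{{\widetilde{K}}}
\newcommand{\tG}{{\widetilde{\Gamma}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\begin{document}
\begin{abstract}
Let $K$ be a field of characteristic $p$, let $q$ be a power of $p$, and
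let $R$ be the ring of power series $\sum b_iX^{q^i}$ over $K$ under
composition. The principal units of $R$ act on $K[[X]]^\times$, and
Anderson constructed an equivariant quotient of $K[[X]]^\times$ which is
free over $R$. We enlarge it to one of rank $q-q/p$. For $|K|\geq q^2$ we
prove that this rank is the largest possible, and we find all continuous
equivariant homomorphisms $K[[X]]^\times\to R$ and all generating sets of
$K[[X]]^\times$. For $|K|\leq q$ we obtain a quotient of infinite rank.
Contrary to an expectation of Anderson, the module $K[[X]]^\times$ can be
finitely generated: this happens exactly when $q<|K|<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview and motivation}
Automorphisms of the formal additive group over a field $K$ of
characteristic $p$ act on $K[[X]]^\times$ by substitution. Anderson
\cite[Thm.~1.3]{Anderson} (see also \cite{AndersonIJM}) discovered that
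certain coefficients of the logarithmic derivative, selected by a condition
on base $p$ digits, transform linearly under this action. In this way he
obtained an explicit quotient of the module of Coleman power series
\cite{Coleman} in characteristic $p$. He also asked for a minimal set of
generators of $K[[X]]^\times$, and expected that no finite set ever
generates \cite[\S1.4.3(iv)]{Anderson}.

We show that the digit condition can be dropped, and that even fractional
indices may be admitted. Our main result (Theorem~\ref{Theorem:Main}) says
that, unless $K$ is small, the resulting list of identities is complete.
The same method decides for every $K$ whether $K[[X]]^\times$ is finitely
generated (Theorem~\ref{Theorem:Generators}).

\subsection{Formulation of the main results}
We keep the following notation in all sections.

\subsubsection{Rings and groups}
Let $K$ be a field of characteristic $p$, with perfect closure $\tK$, and
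let $q=p^\lambda$ with $\lambda\in\NN=\{1,2,\dots\}$. Lower bounds on $|K|$
always allow $K$ to be infinite. If $K$ is finite we put
$$|K|=p^m,\qquad g=\gcd(m,\lambda),\qquad n=m/g.$$
Let $R$ be the ring of series $\sum_{i\geq0}b_iX^{q^i}$ over $K$ under
composition. Writing $\tau$ for $X^q$, we have $R=K[[\tau]]$ with
$\tau b=b^q\tau$. Put
$$\Gamma_i=1+R\tau^i,\quad \Gamma=\Gamma_1,\quad G=K[[X]]^\times,\quad
U_k=1+X^kK[[X]].$$
These carry the $X$-adic topologies, and fields of constants are discrete.
We let $\gamma\in\Gamma$ act on $F\in G$ by $\gamma F=F\circ\gamma^{-1}$,
and on $R$ by left multiplication. Let $\HHH$ be the right $R$-module of
continuous equivariant homomorphisms $\Phi:G\to R$. Equivariance thus means
\begin{equation}\label{eq:Main}
\Phi(F\circ\gamma)=\gamma^{-1}\circ\Phi(F)\qquad(F\in G,\ \gamma\in\Gamma).
\end{equation}

\subsubsection{Logarithmic coefficients}
For $F\in G$ write $XF'/F=\sum_{k\geq1}a_k(F)X^k$. Then $a_{pk}=a_k^p$, and
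the $a_k$ with $p\nmid k$ give an isomorphism
\begin{equation}\label{eq:Coordinates}
G/K[[X^p]]^\times\;\simeq\;\prod_{p\nmid k}K
\end{equation}
(see \cite[(2)]{Anderson}), under which $U_l$ maps onto the product of the
factors with $k\geq l$. Let $\PP$ be the set of positive elements of
$\ZZ[1/p]$. Factor each $\nu\in\PP$ as $\nu=\nu_p\nu^\flat$, with
$\nu_p\in p^{\ZZ}$ and $\nu^\flat$ an integer prime to $p$, and put
$a_\nu=(a_{\nu^\flat})^{\nu_p}$. This takes values in $\tK$. Put $a_\nu=0$
for $\nu\leq0$.

\subsubsection{The homomorphisms $\Psi_d$}
The set
$$\DD=\{d\in\PP\mid 1<d\leq q,\ d^\flat<q\}$$
has $\lambda(q-q/p)$ elements. For $d\in\DD$ define
$$\Psi_d(F)=\sum_{i\geq0}a_{dq^i-1}(F)\,\tau^i\in\tK[[\tau]].$$
Put $\DD_K=\DD$ if $K$ is perfect, and $\DD_K=\{2,3,\dots,q\}$ otherwise.
For $d\in\DD_K$ the map $\Psi_d$ has values in $R$.

\begin{Theorem}\label{Theorem:Main}
{\rm(i)} For every $K$ and every $d\in\DD_K$, the map $\Psi_d$ satisfies
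\eqref{eq:Main}. The maps $\Psi_{c+1}$ with $0<c<q$ and $p\nmid c$ together
give a surjection $G\to R^{q-q/p}$.

{\rm(ii)} If $|K|\geq q^2$, then $\HHH$ is free with basis
$\{\Psi_d\mid d\in\DD_K\}$, and there is no continuous equivariant
surjection $G\to R^r$ with $r>q-q/p$.

{\rm(iii)} The module $\HHH$ is finitely generated if and only if $|K|>q$.
If $|K|\leq q$, there is a continuous equivariant surjection $G\to R^{\NN}$.
\end{Theorem}

\begin{Theorem}\label{Theorem:Generators}
{\rm(i)} The topological $\Gamma$-module $G$ is finitely generated if and
only if $q<|K|<\infty$.

{\rm(ii)} If $|K|\geq q^2$, a subset generates $G$ as a topological
$\Gamma$-module if and only if its image generates the abelian group
$(K[X]/X^q)^\times$.
\end{Theorem}

\noindent
For example, if $K$ is perfect and $|K|\geq q^2$, a minimal generating set
of $U_1$ consists of the elements $1+\alpha X^c$, where $0<c<q$, $p\nmid c$,
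and $\alpha$ runs through an $\FF_p$-basis of $K$.

Section~\ref{section:Coleman} draws the consequences for Coleman power
series. In \S\ref{section:Reduction} we carry out the constructions, and
reduce what remains to Theorems~\ref{Theorem:Invariants}
and~\ref{Theorem:Leading}. These are proved in \S\ref{section:Invariants}
and \S\ref{section:Leading}.

\subsection{Informal discussion}
\subsubsection{Comparison with Anderson's theorem}
Anderson's map is $F\mapsto\sum_c\Psi_{c+1}(F)\circ X^{c+1}$, where $c$ runs
through his $q$-critical integers. So his theorem is \eqref{eq:Main} for
these $\Psi_{c+1}$. By \cite[Prop.~3.4]{Anderson} there is one $q$-critical
integer for each orbit of multiplication by $p$ on $\ZZ/(q-1)$. For $q=1024$
his quotient therefore has rank $107$. Ours has rank $512$, and $\HHH$ has
rank $5120$ when $K$ is perfect with at least $q^2$ elements. For fields
containing $\FF_q$, Theorem~\ref{Theorem:Main} gives the optimal rank of a
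free quotient in all cases: it is infinite for $K=\FF_q$, and $q-q/p$
otherwise.

\subsubsection{Moving digits}
Substituting $X+\beta X^Q$ in $X^{-\nu}$, where $Q$ is a power of $q$, moves
digits of the $p$-adic number $-\nu$ to higher places. Moving a unit from
the place $\alpha$ to the place $\alpha Q$ produces a factor $\beta^\alpha$.
Two such moves can cancel only if their starting places differ by a factor
which is a power of $|K|$. We shall see that extremal moves, with one
exception, start at places within a factor $q^2$ of one another, and usually
within a factor $q$. This is the origin of the two thresholds for $|K|$.

\subsubsection{Miscellaneous remarks}
$\;$

(i) For $|K|<q^2$ we do not determine an explicit basis of $\HHH$ or
explicit minimal generators of $G$. The answers can really be different
there. If $p$ is odd and $q\leq|K|<q^2$, then $1+\beta\tau+\cdots$ changes
$a_{2|K|+q-1}$ by $\beta a_2$ (use $d=1+2|K|/q$) and $a_{q+1}$ by
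$-\beta a_2$. The sum of the two is invariant and nontrivial on $U_q$, so
the criterion of Theorem~\ref{Theorem:Generators}(ii) fails. If
$|K|\leq q^2/p^2$, then $(\Psi_{1+q/p}-\Psi_{1+q/(p|K|)})\tau^{-1}$ lies in
$\HHH$. Its constant coefficient is nontrivial on $U_q$, so it is outside
the $R$-span of the $\Psi_d$.

(ii) The polar parts of the powers $\gamma(X)^{-k}$ are Goss polynomials,
and the calculation in \S\ref{subsection:Construction} is close to standard
ones for these; see \cite[\S3]{Gekeler}. The residue pairing is the one
familiar from Artin--Schreier theory \cite[Ch.~XIV, \S5]{Serre}. The element
$t$ in \S\ref{subsection:Small} is the usual Lubin--Tate uniformizer, viewed
in the completed perfection of the field of norms.

(iii) The study of central extensions of groups like $\Gamma$ through graded
Lie rings, which we use in \S\ref{subsection:Middle}, is an idea taken from
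Prasad--Raghunathan \cite{PR} and Ershov \cite{Ershov}. We do not use their
theorems. For generators of unit groups in the analogous cyclotomic setting,
see Sharifi \cite{Sharifi}.

\section{Application to Coleman power series}\label{section:Coleman}
\subsection{Background}
Let $k$ be a local field of characteristic $p$, with ring of integers
$\OO=\FF_q[[\pi]]$. Let $H$ be a complete unramified extension of $k$ with
residue field $K$. Let $\MMM_f$ be the group of Coleman power series over
$H$ attached to a Lubin--Tate series $f$ for $\pi$. We use the following
consequence of \cite{Coleman}, explained in \cite[\S2]{Anderson}: there is
an isomorphism $\rho:\MMM_f\to G$ such that
$\rho(h\circ[a]_f)=\rho(h)\circ a$ for $a\in\OO^\times$. Here $\OO$ is
identified with $\FF_q[[\tau]]\subset R$ by $\pi\mapsto\tau$.

\begin{Corollary}
There is a surjective homomorphism $(\Theta_c):\MMM_f\to R^{q-q/p}$, with
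components indexed by the integers $0<c<q$ prime to $p$, such that
$$\Theta_c(h\circ[\omega v]_f)=\omega^cv^{-1}\Theta_c(h)\qquad
(\omega\in\FF_q^\times,\ v\in1+\pi\OO).$$
If $H/k$ is finite, there is also a surjective homomorphism
$\Theta:\MMM_f\to\OO^{\NN}$ with $\Theta(h\circ[v]_f)=v^{-1}\Theta(h)$ for
$v\in1+\pi\OO$.
\end{Corollary}
\begin{proof}
Take $\Theta_c=\Psi_{c+1}\circ\rho$. Then apply
Theorem~\ref{Theorem:Main}(i), noting that $a_l(F(\omega X))=\omega^la_l(F)$
and $(c+1)q^i-1\equiv c\bmod{q-1}$. For $\Theta$, compose $\rho$ with the
surjective norm map $K[[X]]^\times\to\FF_q[[X]]^\times$ and then with the
map given by Theorem~\ref{Theorem:Main}(iii) for the field $\FF_q$.
\end{proof}

\section{Reduction of the proof}\label{section:Reduction}
\subsection{Apparatus}
\subsubsection{Residues}
For $h=\sum_e h_eX^{-e}$ in $L=\bigcup_s\tK((X^{1/p^s}))$, put
$\langle h,F\rangle=\sum_{e>0}h_ea_e(F)$. Then
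\begin{equation}\label{eq:Pairing}
\langle h^p,F\rangle=\langle h,F\rangle^p,\qquad
\langle h,\gamma F\rangle=\langle h\circ\gamma,F\rangle.
\end{equation}
The first formula is clear. It reduces the second to the case
$h\in\tK((X))$. There $\langle h,F\rangle=\Res(h\,dF/F)$, and residues do
not depend on the coordinate. We call $h$ {\em stable} if $h\circ\gamma-h$
has no pole for every $\gamma\in\Gamma$.

\subsubsection{Functionals}
A {\em functional} is a continuous homomorphism $\phi:G\to\tK$ which is
trivial on $K[[X^p]]^\times$. By \eqref{eq:Coordinates} it is uniquely a
finite sum
$$\phi(F)=\sum_{p\nmid k}\phi[k](a_k(F)),\qquad
\phi[k]:K\to\tK\ \mbox{additive}.$$
For $\nu\in\PP$ and $z\in K^{\nu_p}$ put
$\phi[\nu](z)=\phi[\nu^\flat](z^{1/\nu_p})$. The {\em support} of $\phi$ is
the set of $\nu\in\PP$ with $\phi[\nu]\neq0$. The {\em height} of
$\nu\in\PP$ is $\nu^\flat+1$, and numbers $\leq0$ have height $0$. Let
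$\kappa(\phi)$ be the largest height in the support, with $\kappa(0)=0$.

\begin{Theorem}\label{Theorem:Invariants}
Let $\phi$ be a $\Gamma$-invariant functional. If $|K|\geq q^2$, then
$\kappa(\phi)\leq q$. If $q<|K|<q^2$, then $\kappa(\phi)\leq q^{2n}$.
\end{Theorem}

\begin{Theorem}\label{Theorem:Leading}
Let $|K|\geq q^2$. Let $\Phi=\sum\phi_i\tau^i:G\to\tK[[\tau]]$ be
equivariant, where the $\phi_i$ are functionals. Then $\phi_0$ is a
$\tK$-linear combination of the $a_{d-1}$, $d\in\DD$.
\end{Theorem}

\begin{Proposition}\label{Proposition:Reduction}
Theorems~\ref{Theorem:Invariants} and~\ref{Theorem:Leading} imply
Theorems~\ref{Theorem:Main} and~\ref{Theorem:Generators}.
\end{Proposition}

\noindent
We first give the constructions, which are unconditional, and a lemma which
disposes of imperfect fields.

\subsection{Construction of equivariant maps}\label{subsection:Construction}
Let $h\in L$ be stable, with a pole of order at most $q$. Put
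$\phi_i(F)=\langle Xh^{q^i},F\rangle$, which vanishes for $i<0$. For
$\gamma=\sum b_l\tau^l\in\Gamma$, stability and \eqref{eq:Pairing} give
$$\phi_i(\gamma F)=\langle\gamma(X)h^{q^i},F\rangle
=\sum_lb_l\langle(Xh^{q^{i-l}})^{q^l},F\rangle
=\sum_lb_l\,\phi_{i-l}(F)^{q^l}.$$
Thus $\Psi[h]=\sum\phi_i\tau^i$ is equivariant. Since
$\gamma(X)/X\in U_{q-1}$, the series $X^{-e}$ is stable for each integer
$0<e<q$. Hence $X^{-d}$ is stable for $d\in\DD$, and
$\Psi_d=\Psi[X^{-d}]$ is equivariant. The integers $(c+1)q^i-1$ with
$0<c<q$, $p\nmid c$, $i\geq0$ are distinct and prime to $p$. In view of
\eqref{eq:Coordinates}, Theorem~\ref{Theorem:Main}(i) is proved.

Let $\HHH_0$ be the $K$-vector space of constant coefficients $\phi_0$ of
elements $\Phi\in\HHH$. If $\phi_0=0$, then $\Phi\in\HHH\tau$. By successive
approximation we obtain:
\begin{equation}\label{eq:Lift}
\mbox{every lift to $\HHH$ of a finite basis of $\HHH_0$ is an $R$-basis of
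$\HHH$.}
\end{equation}

\subsection{Small fields}\label{subsection:Small}
Assume $|K|\leq q$. We show that $\HHH_0$ has infinite dimension and
construct a surjection $G\to R^{\NN}$.

First, there are stable series whose pole orders $d$ have $d^\flat$
unbounded. If $|K|<q$, let $P_i$ be the product of the $|K|^i$ polynomials
$X+b_1X^q+\dots+b_iX^{q^i}$ over $K$. Composition with $\gamma$ permutes the
factors modulo $X^{q^{i+1}}$. So $P_i^{-e}$ is stable when
$e|K|^i<q^{i+1}$, which for any given $e\in\NN$ holds for large $i$.

If $K=\FF_q$, consider the equation $\sum_{l\in\ZZ}X^{q^l}t^{-l}=0$ in the
completion of $L$. Put $t=X^{q-1}z$ and divide by $X$. The equation becomes
$1+z^{-1}+\cdots=0$, where the other coefficients $X^{q^l-1-l(q-1)}$ have
positive valuations tending to infinity. By Hensel's lemma there is a unique
solution $t$ of valuation $q-1$. Replacing $X$ by $\gamma(X)=\sum b_lX^{q^l}$
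multiplies the left side of the equation by $\sum b_lt^l\neq0$. Hence
$t\circ\gamma=t$, and the polar part of each $t^{-e}$ is stable.

By taking polar parts and $p$-power roots, we obtain stable finite sums $h$
with pole orders $d\leq q$ and with $d^\flat$ unbounded. Suppose
$\dim\HHH_0<\infty$. By \eqref{eq:Lift}, finitely many of the $\Psi[h]$ then
span all the others over the skew field $K((\tau))$. So there is a finite
set $E\subset\PP$ such that every coefficient of every $\Psi[h]$ is a finite
$K$-linear combination of the $a_{eq^j-1}$, $e\in E$, $j\geq0$. All but
finitely many of these indices are integers prime to $p$. For large $i$ the
integer $dq^i-1$ is prime to $p$ and is in the support of the $i$th
coefficient of $\Psi[h]$. Hence $d^\flat=e^\flat$ for some $e\in E$, a
contradiction.

Let $\tr$ be the trace from $K$ to $\FF_p$. The group $\tr\HHH_0$ is
infinite, because $\phi$ is determined by the maps $\tr(\xi\phi)$,
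$\xi\in K$. Suppose that $\tr$ is injective on a finite $K$-subspace
$S\subset\HHH_0$. The subgroup $Z=\{\phi\mid\tr\phi\in\tr S\}$ has infinite
index, so we can choose a finite $K$-subspace $S'$ with $[S':S'\cap Z]>|K|$.
By counting, some $\phi\in S'$ has $\xi\phi\notin Z$ for all
$\xi\in K^\times$. Then $\tr$ is injective on $S\oplus K\phi$.

In this way we get $\Phi^1,\Phi^2,\ldots\in\HHH$ such that, for each $r$,
the constant coefficients of $\Phi^1,\dots,\Phi^r$ map $G$ onto $K^r$. The
image of $(\Phi^1,\dots,\Phi^r)$ is closed and is stable under left
multiplication by every $\beta\tau^\ell$ with $\ell\geq1$. It is therefore
$R^r$. As $G$ is compact, $(\Phi^1,\Phi^2,\dots)$ maps $G$ onto $R^{\NN}$.

\begin{Lemma}\label{Lemma:Imperfect}
Let $\phi:G\to\tK$ be a continuous homomorphism. Suppose that for each $F$
the function $\beta\mapsto\phi(\gamma F/F)$, where $\gamma=1+\beta\tau$, is
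$K$-linear. Then $\phi$ is trivial on $U_q\cap K[[X^p]]$.
\end{Lemma}
\begin{proof}
Since $\phi$ kills $p$th powers, we may assume that $K$ is imperfect, hence
infinite. If the assertion fails, let $k\geq q$ be the largest multiple of
$p$ for which $\mu(z)=\phi(1-zX^k)$ is not identically zero. On $U_{k+1}$
the map $\phi$ is then a finite sum of additive functions of the $a_l$,
$p\nmid l$. For $F=1+xX^{k-q+1}$ we have
$\gamma F/F=(1-x\beta X^k)F_1$ with $F_1\in U_{k+1}$. Give $x$ and $\beta$
the weights $k-q+1$ and $q-1$. Then $a_l(F_1)\in\FF_p[x,\beta]$ is
homogeneous of weight $l$, so for $p\nmid l$ it contains no power of
$x\beta$. After replacing $(x,\beta)$ by $(xt,\beta/t)$, we find that
$\phi(\gamma F/F)$ is $\mu(x\beta)$ plus a sum of additive functions of
$t^e$. Here $e$ runs over a finite set of nonzero integers independent of
$x$ and $\beta$.

The homomorphism $\FF_p[K^\times]\to K$, $[t]\mapsto t^e$, has an infinite
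field as image, since $K$ is integral over the image. So its kernel is not
contained in the augmentation ideal. By taking a product we find
$\sum c_t[t]$ with $\sum c_t=1$ and $\sum c_tt^e=0$ for all our $e$. Summing
over $t$ with the weights $c_t$ shows that $\mu(x\beta)$ is linear in
$\beta$. But $\mu(1)=0$, since $1-X^k$ is a $p$th power. Thus $\mu=0$, a
contradiction.
\end{proof}

\subsection{Proof of the proposition}
Let $\Phi\in\HHH$. Lemma~\ref{Lemma:Imperfect} applies to each coefficient
of $\Phi$. For $F\in K[[X^p]]^\times$ and $\gamma=1+\tau$ it gives
$\tau\Phi(F)=\Phi(\gamma F/F)=0$. So the coefficients of $\Phi$ are
functionals.

Let $|K|\geq q^2$. For $d\in\DD$ we have $1/q<d-1<q$ and $(d-1)^\flat<q$. No
two of the numbers $d-1$ have as ratio a power of $|K|$, so the $a_{d-1}$
are linearly independent over $\tK$. By Theorem~\ref{Theorem:Leading},
$\phi_0$ is a combination of them. Suppose that $K$ is imperfect, and write
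$\phi_0[c](x)=\sum_t\xi_tx^{p^t}$. This function maps $K$ into $K$.
Restricting it to $K^q$ and interpolating shows that all $\xi_t$ lie in $K$.
If the least $t$ with $\xi_t\neq0$ were negative, we would get
$K^{p^t}\subset K^{p^{t+1}}$, which is false. Hence only integers $d$ occur.
For every $K$ with $|K|\geq q^2$, the $a_{d-1}$ with $d\in\DD_K$ thus form a
basis of $\HHH_0$, and \eqref{eq:Lift} applies.

Elements of $\HHH_0$ are in particular polynomials in the $q-q/p$ quantities
$a_c^{1/q}$ with $0<c<q$, $p\nmid c$. If $r>q-q/p$, then $r$ of them cannot
map $G$ onto $K^r$. This follows by counting if $K$ is finite, and by
algebraic dependence if $K$ is infinite. So Theorem~\ref{Theorem:Main}(ii)
holds. If $q<|K|<q^2$, then $\HHH_0$ is finite by
Theorem~\ref{Theorem:Invariants}, since its elements are invariant. Together
with \eqref{eq:Lift} and \S\ref{subsection:Small}, this gives (iii).

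We turn to generators. Let $|K|>q$, and let $k$ be the bound in
Theorem~\ref{Theorem:Invariants}. We claim that every continuous invariant
homomorphism $\phi:U_1\to\FF_p$ kills $U_k$. Extend $\phi$ trivially on
$K^\times$. If $K$ is perfect, $\phi$ is a functional and the claim is
clear. Otherwise $k=q$. Put $P=U_1\cap K[[X^p]]$. By
Lemma~\ref{Lemma:Imperfect}, $\phi$ kills
$P\cap U_qU_1^p=(P\cap U_q)U_1^p$. So it agrees on $P$ with a homomorphism
$\phi':U_1/U_qU_1^p\to\FF_p$. As $\Gamma$ acts trivially on $G/U_q$, the
difference $\phi-\phi'$ is an invariant functional, and the claim follows.

Now let $M$ be a closed submodule with $MU_k=G$. For every $l$, the group
$U_1/(M\cap U_1)U_l$ has $p$-power exponent and a finite filtration with
trivial action on the successive quotients. If it were nontrivial, it would
have a nonzero invariant homomorphism to $\FF_p$, contradicting the claim.
Hence $M=G$. This proves Theorem~\ref{Theorem:Generators}(ii), whose other
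direction is clear, and it proves finite generation for $q<|K|<\infty$. In
the remaining cases $G$ has a quotient with trivial action which is not
finitely generated: $U_1/U_2$ if $K$ is infinite, and $K^{\NN}$ if
$|K|\leq q$. \qed

\section{Proof of Theorem~\ref{Theorem:Invariants}}\label{section:Invariants}
\subsection{Digital apparatus}
Fix a functional $\phi$, not necessarily invariant. The letters $Q,Q'$
denote elements of $\{1,q,q^2,\dots\}$.

\subsubsection{Moves}
For $\nu,J\in\PP$, let $\binom{-\nu}{J}\in\FF_p$ be the coefficient of $Z^J$
in $(1+Z)^{-\nu}=(1+Z^{\nu_p})^{-\nu^\flat}$. It is unchanged when $\nu$ and
$J$ are both multiplied by $p$. By Lucas's theorem, for $\alpha\in p^{\ZZ}$
the coefficient $\binom{-\nu}{\alpha}$ is the digit of $-\nu\in\QQ_p$ at the
place $\alpha$. For $Q\geq q$ and $\gamma=X+\beta X^Q$, formula
\eqref{eq:Pairing} gives
\begin{equation}\label{eq:Expansion}
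a_\nu(\gamma F/F)=\sum_{J\in\PP}\binom{-\nu}{J}\beta^Ja_{\nu-J(Q-1)}(F).
\end{equation}
A {\em $Q$-move} is a passage from $\nu$ to $\nu-J(Q-1)$, where $\nu$ is in
the support and $\binom{-\nu}{J}\neq0$. Let $W(Q)$ be the greatest height of
a result of a $Q$-move (zero if $\phi=0$), and put
$$V(Q)=QW(Q),\qquad V=\max_QV(Q).$$
Thus $W(1)=\kappa(\phi)$, and $W(Q)=0$ for $Q\geq\kappa(\phi)$. Call $Q$
{\em extremal} if $Q\geq q$ and $V(Q)=V$.

Let $Q\geq q$, and let $\nu$ be an integer prime to $p$ in the support. The
values $J=1$ and $J=(\nu+1)_p$, which may coincide, both give moves, and all
other moves from $\nu$ have larger $J$. We call the move with $J=(\nu+1)_p$
{\em principal}. Its result is prime to $p$, so it has greater height than
any positive result with larger $J$. Hence
\begin{equation}\label{eq:Simple}
\mbox{a move from $\nu$ which attains the height $W(Q)>0$ has
$J\in\{1,(\nu+1)_p\}$.}
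\end{equation}

\subsubsection{Sources}
Let $Q\geq q$ and $W\geq W(Q)$, where $W-1$ is a positive integer prime to
$p$. Choose $F$ with $a_{W-1}(F)=x$ and with all its other coordinates
\eqref{eq:Coordinates} zero. Let $\gamma=X+\beta X^Q$. Rescale each move
contributing to $\phi(\gamma F/F)$ so that its result is $W-1$. By
\eqref{eq:Expansion} and \eqref{eq:Simple} we get
\begin{equation}\label{eq:Lambda}
\Lambda_{Q,W}(x,\beta):=\phi(\gamma F/F)=\sum_{y\in p^{\ZZ}}T_y(x,\beta),
\end{equation}
where
$$T_y(x,\beta)=\binom{-\nu_y}{y/Q}\,\phi[\nu_y](x\beta^{y/Q}),\qquad
\nu_y=W-1+y-y/Q.$$
If the binomial coefficient vanishes we read $T_y$ as $0$. Otherwise
$(\nu_y)_p=\min(1,y/Q)$. In particular
$$T_1(x,\beta)=\phi[QW-1](x^Q\beta).$$
We call $y$ a {\em source} for $Q$ if $T_y\neq0$. Sources exist exactly when
$W=W(Q)$. Write $y\sim y'$ if $\beta^y=\beta^{y'}$ for all $\beta\in K$.
This means $y/y'\in|K|^{\ZZ}$ for finite $K$, and $y=y'$ for infinite $K$.
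Two distinct equivalent sources are {\em partners}.

\subsubsection{A cocycle}
Put $c_\gamma=\gamma^{-1}(X)/X\in U_1$, so that
$c_{\gamma\delta}=c_\gamma\cdot\gamma c_\delta$. If $N\geq1$ and
$\kappa(\phi)\leq q^N$, then
\begin{equation}\label{eq:Cocycle}
\phi(c_\gamma)=\phi[q^N-1](\beta)\quad\mbox{for }
\gamma=1+\beta\tau^N+\cdots.
\end{equation}

\begin{Lemma}\label{Lemma:Separation}
If a finite sum $\sum_yA_y(x\beta^{y/Q})$, with the $A_y$ additive, is zero
(resp.\ $K$-linear in $\beta$), then so is its partial sum over each
equivalence class. In particular, if $\Lambda_{Q,W}=0$, every source has a
partner.
\end{Lemma}

\begin{Lemma}\label{Lemma:Moves}
Let $y$ be a source for $Q$, and put $W=W(Q)$ and $\alpha=y/Q$.
\begin{itemize}
\item[(a)] If $y\leq1$, then $\kappa(\phi)\geq Q((W-1)/y+1)\geq V(Q)$. The
second inequality is strict if $y<1$.
\item[(b)] If $y>1$, then $W-W(qQ)\leq(q-1)y$.
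\item[(c)] If $y>q$, then $(q-1)y\leq q(W(Q/q)-W)$.
\item[(d)] If $y>1$, then $\alpha\leq W-1$. If moreover $Q'$ lies in the
closed interval with endpoints $y$ and $W$, then $J=1$ gives a $Q'$-move
from $\nu_y$, with result of height $(W+y-Q')/\alpha$. Consequently
$$V(Q')\geq V(Q)\left(1+\frac{(W-Q')(Q'-y)}{Wy}\right).$$
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{Lemma:Extremal}
Suppose that $|K|>q$, that $V>q$, and that $\Lambda_{Q,W(Q)}=0$ for every
extremal $Q$.
\begin{itemize}
\item[(a)] If $V$ is not a power of $q$, then $V<q^2$ when $|K|\geq q^2$,
and $V<q^n$ when $|K|<q^2$.
\item[(b)] If $V=q^N$ and $|K|\geq q^2$, then $|K|=q^2$, $\kappa(\phi)=q^N$,
and $p$ divides $\lfloor N/2\rfloor$.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{Lemma:Character}
Let $K$ be finite, and let $\phi$ be invariant with $\kappa(\phi)=q^N$,
$N\geq2$. Then $\theta=\phi[q^N-1]$ satisfies $\theta(z^q)=\theta(z)$, and
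$N/n$ is an integer prime to $p$.
\end{Lemma}

\begin{Lemma}\label{Lemma:Middle}
Let $q<|K|<q^2$. If $\phi$ is invariant and $\FF_p$-valued, and $V=q^N$,
then $N\leq2n$.
\end{Lemma}

\subsection{Deduction of the theorem from the lemmas}
After composing with additive maps $\tK\to\FF_p$, we may assume that $\phi$
is $\FF_p$-valued. Suppose $\kappa(\phi)>q$. By invariance every
$\Lambda_{Q,W}$ vanishes. For $q<|K|<q^2$, Lemmas~\ref{Lemma:Extremal}(a)
and~\ref{Lemma:Middle} give $\kappa(\phi)\leq V\leq q^{2n}$.

Let $|K|\geq q^2$. The conclusion of Lemma~\ref{Lemma:Extremal}(b)
contradicts Lemma~\ref{Lemma:Character}, because $n=2$ there. So
$q<\kappa(\phi)\leq V<q^2$. The $q$-move from $\kappa(\phi)-1$ with $J=1$
shows that $W=W(q)>0$. By parts (a) and (d) of Lemma~\ref{Lemma:Moves},
every source for $q$ satisfies
$$(W-1)/(q-1)\leq y\leq q(W-1),$$
where for $y>1$ the lower bound holds because $W<q$. Two such sources have
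ratio less than $q^2$, so they are not partners. This contradicts
Lemma~\ref{Lemma:Separation}. \qed

\subsection{Proof of Lemma~\ref{Lemma:Separation}}
For $\alpha\in p^{\ZZ}$, the rule $x\otimes\beta\mapsto x\beta^\alpha$ maps
the ring $K\otimes_{\FF_p}K$ onto the field $K^{\min(1,\alpha)}$. If
$\alpha\not\sim\alpha'$, choose $\beta$ with
$\beta^\alpha\neq\beta^{\alpha'}$. After raising $\beta$ to a power of $p$
we have $\beta^\alpha\in K$, and then $\beta^\alpha\otimes1-1\otimes\beta$
distinguishes the two kernels. The given sum is an additive function $A$ on
$K\otimes_{\FF_p}K$. By the Chinese remainder theorem, each partial sum has
the form $z\mapsto A(\epsilon z)$ for some $\epsilon$ in this ring. Both
assertions follow. \qed

\subsection{Proof of Lemma~\ref{Lemma:Moves}}
For $y\leq1$ the height of $\nu_y$ is $Q((W-1)/y+1)$, which gives (a). The
$qQ$-move and the $Q/q$-move from $\nu_y$ with $J=\alpha$ have the results
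$W-1-(q-1)y$ and $W-1+y-y/q$. These are integers prime to $p$ when $y>1$ and
$y>q$ respectively, which gives (b) and (c).

For (d) we first check that $W>\alpha$ and $(W-\alpha)_p=\alpha$. This is
clear for $\alpha\leq1$. For $\alpha>1$, the number $\nu_y$ is an integer
prime to $p$, so $\alpha=(W+y-\alpha)_p$ by \eqref{eq:Simple}. As $y$ is a
multiple of $p\alpha$, the assertion follows. In particular
$\alpha\leq W-1$.

Next, the digit of $-\nu_y=\alpha+1-W-y$ at the place $1$ is nonzero. For
$\alpha\neq1$ it is congruent to $1-W$, and for $\alpha=1$ it is nonzero
because $y$ is a source. So $J=1$ gives a $Q'$-move, with result
$(W-\alpha)+y-Q'$. We have $W+y-Q'\geq\min(W,y)>\alpha$, and $y,Q'$ are
powers of $p$ exceeding $\alpha$. Hence the result is positive with $p$-part
$\alpha$, and its height is as stated. \qed

\subsection{Proof of Lemma~\ref{Lemma:Extremal}}
Parts (a) and (d) of Lemma~\ref{Lemma:Moves} show that, for extremal $Q$,
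\begin{equation}\label{eq:Window}
\begin{array}{l}
\mbox{each source $y$ is at least $1$, and if $y>1$, then}\\
\mbox{no power of $q$ lies strictly between $y$ and $W(Q)$.}
\end{array}
\end{equation}

(a) Let $Q$ be extremal, with $q^b<W(Q)<q^{b+1}$. The sources exceeding $1$
lie in $[q^b,q^{b+1}]$, so no two of them are partners. Hence there are
exactly two sources: $1$, and some $y>1$ in this interval with $y\sim1$. It
follows that $\kappa(\phi)=V$, which is also true if no $Q$ is extremal.

Let $q^r<V<q^{r+1}$. Then $q^r$ divides $V$, since otherwise the $q^r$-move
from $V-1$ to $V-q^r$ would reach a height greater than $V/q^r$. The moves
from $V-1$ to $V-q^i$ now show that $q^i$ is extremal for $1\leq i<r$, with
$b=r-i$. If $|K|>q^2$, the value $b=1$ is impossible, so $r=1$.

It remains to show that $r<n$ for finite $K$; note that $n\geq2$, and that
$n=2$ if $|K|=q^2$. Suppose that $Q$ is extremal with $b\in\{n-1,n\}$. Its
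second source must be $y=q^n$. Apply Lemma~\ref{Lemma:Moves}(d) with $Q'=y$,
and rescale the move by $1/\alpha$. We find that $Q'$ is extremal and has
$Q'/\alpha=Q$ as a source. Hence $Q\sim1$, that is, $n$ divides $r-b$. If
$r\geq n$ we may take $b=n-1$, so $n$ divides $r+1$ and $r>n$. We may then
take $b=n$ as well, so $n$ divides $r$. This is a contradiction.

(b) For $1\leq i<N$ put $Q=q^i$ and $W=q^{N-i}$. Then $\Lambda_{Q,W}=0$, and
any sources other than $1$ lie in $[W/q,qW]$. Put $\theta=\phi[q^N-1]$.

If $|K|>q^2$, each pair of partners includes $1$. So $\theta\neq0$, whether
or not an extremal $Q$ exists. But then for $i=N-1$ the source $1$ has no
partner. Hence $|K|=q^2$.

Write $T_{qW}=t_i(x\beta^{qW/Q})$, where
$$t_i=\binom{-\nu}{q^{N-2i+1}}\phi[\nu],\qquad
\nu=q^{N-i}+q^{N-i+1}-1-q^{N-2i+1}.$$
Then $t_1=0$, since $1-q^N$ has the digit $0$ at the place $q^{N-1}$. For
$i<N-1$ the term $T_{W/q}$ is given by $t_{i+1}$. Put $t_N=0$. The class of
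$qW$ contains $1$ exactly when $N-i$ is odd. So
Lemma~\ref{Lemma:Separation} gives, for $1\leq i<N$,
$$t_i(z)+t_{i+1}(z)=\begin{cases}-\theta(z^{q^{N-1}})&\mbox{if $N-i$ is odd,}\\
0&\mbox{if $N-i$ is even.}\end{cases}$$
If $\theta=0$, all the $t_i$ vanish. There are then no partners, hence no
extremal $Q$, and $\kappa(\phi)<V$, which is absurd. So $\theta\neq0$. The
alternating sum of the equations gives $\lfloor N/2\rfloor\theta=0$. \qed

\subsection{Proof of Lemma~\ref{Lemma:Character}}
The map $\gamma\mapsto\phi(c_\gamma)$ is a homomorphism $\Gamma\to K$, so it
kills commutators and $p$th powers. Apply \eqref{eq:Cocycle} to the
commutator of $1+\beta\tau$ and $1+z\tau^{N-1}$. This gives
$\theta(\beta z^q)=\theta(z\beta^{q^{N-1}})$. The case $\beta=1$ is the
first assertion. It follows that $\theta(z^q(\beta-\beta^{q^N}))=0$ for all
$z$ and $\beta$. As $\theta\neq0$, we get $n\mid N$. If $pn\mid N$, then
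$(1+\beta\tau^{N/p})^p=1+\beta^p\tau^N$, which forces $\theta=0$. \qed

\subsection{Proof of Lemma~\ref{Lemma:Middle}}\label{subsection:Middle}
Here $\lambda<m<2\lambda$, so $n\geq3$ and $m-\lambda\geq g$. Suppose
$N>2n$. We encode the extremal moves in a Lie algebra cocycle, and then show
that this cocycle vanishes.

\subsubsection{The coefficients}
Write $\phi[\nu](z)=\tr(f_\nu z)$, so that $f_{p\nu}=f_\nu^p$, and put
$\vartheta=f_{q^N-1}$. By Lemma~\ref{Lemma:Character} we have
$\vartheta\in\FF_{p^g}$, and if $\vartheta\neq0$ then $N/n$ is an integer
prime to $p$. For $i,j\geq1$ with $i+j=N$ and for $b,d\in\ZZ$, put
$$s=b-i\lambda,\qquad r=d-j\lambda,\qquad\nu=p^b-p^s+p^d-p^r.$$
The $q^i$-move from $\nu$ with $J=p^s$ has the result $p^r(q^j-1)$ and the
coefficient $\binom{-\nu}{p^s}f_\nu$. In \eqref{eq:Lambda}, with $W=q^j$, it
corresponds to $y=p^{b-d}W$. For $y=1$, that is, $r=b$, the coefficient is
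$\vartheta^{p^b}$.

Call an integer $t$ {\em admissible} if $|t|\leq\lambda$ and
$-j\lambda<t<i\lambda$. For $y\neq1$ the coefficient vanishes unless $b-d$
is admissible. This follows from \eqref{eq:Window}, except when
$b-d=i\lambda$; in that case $\nu=p^r(q^N-1)$ and the digit in question is
$0$. Let $A_i(b,d)$ be the coefficient if $b-d$ is admissible, and $0$
otherwise. In the admissible case $s,r<\min(b,d)$, so $-\nu$ has equal
digits at $p^s$ and $p^r$. Therefore $A_i(b,d)=A_j(d,b)$. Also $A_i$ is
unchanged when $b$ and $d$ are both shifted by $m$. With congruences taken
modulo $m$, Lemma~\ref{Lemma:Separation} gives
\begin{equation}\label{eq:Sum}
\sum_{b'\equiv b}A_i(b',d)=-\varepsilon\vartheta^{p^b},
\end{equation}
where $\varepsilon=1$ if $r\equiv b$, and $\varepsilon=0$ otherwise. To
contradict $V=q^N$, it suffices to show that $\vartheta$ and all the $A_i$
vanish.

\subsubsection{A central extension}
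Put $f=\sum_{1\leq\nu_p<|K|}f_\nu X^{-\nu}$, so that
$\phi=\langle f,\cdot\rangle$. By invariance, the polar coefficients of
$f\circ\gamma-f$ have sum zero over each class of exponents modulo
$|K|^{\ZZ}$. So there is a unique $w_\gamma\in K((X))$ without constant term
such that
$$f\circ\gamma-f\in w_\gamma^{|K|}-w_\gamma+K.$$
The pairs $(\gamma,w)$ with $w\in w_\gamma+K$ form a central extension $\tG$
of $\Gamma$ by $K$, under the law
$(\gamma,w)(\delta,w')=(\gamma\delta,w\circ\delta+w')$. Its factor set
$\omega(\gamma,\delta)$ is the constant term of $w_\gamma\circ\delta$.

Substitution by an element of $\Gamma$ does not increase the largest height
of the $\nu$ for which $X^{-\nu}$ occurs in a series. Since $V=q^N$, these
heights are at most $q^{N-i}$ in $f\circ\gamma-f$ when
$\gamma=1+\beta\tau^\ell$ with $\ell\geq i$. The same is then true for all
$\gamma\in\Gamma_i$, and also for $w_\gamma$. For
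$\delta=1+\beta'\tau^j+\cdots$, the constant term of $X^{-k}\circ\delta$ is
$0$ if $0<k<q^j-1$, and is $\beta'$ if $k=q^j-1$. Hence $\omega$ vanishes on
$\Gamma_i\times\Gamma_j$ whenever $i+j>N$.

Let $\tG_l$ be the preimage of $\Gamma_l$ for $l\leq N$, and
$\{(\gamma,w_\gamma)\mid\gamma\in\Gamma_l\}$ for $l>N$. Suppose that
$\gamma\in\Gamma_i$ and $\delta\in\Gamma_j$ have commutator $\sigma$, with
$i+j\geq N$. Then their lifts have commutator
$(\sigma,w_\sigma+\omega(\gamma,\delta)-\omega(\delta,\gamma))$. So
$[\tG_i,\tG_j]\subset\tG_{i+j}$ for all $i,j$. By the Jacobi identity in the
associated graded Lie ring, the formula
$$\eta(\beta\tau^i,\beta'\tau^j)=\omega(\gamma,\delta)-\omega(\delta,\gamma)
\qquad(\gamma=1+\beta\tau^i,\ \delta=1+\beta'\tau^j,\ i+j=N)$$
defines a skew-symmetric biadditive form on $\bigoplus_{i\geq1}K\tau^i$,
taken to be zero in total degrees other than $N$, with
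\begin{equation}\label{eq:Jacobi}
\eta([x,y],z)=\eta(x,[y,z])+\eta(y,[z,x]).
\end{equation}

Extend scalars from $\FF_p$ to $K$. The resulting Lie algebra has a basis
$E^i_{ab}$, where $i\geq1$, $a,b\in\ZZ/m$ and $b-a\equiv i\lambda$, such
that $1\otimes\beta\tau^i=\sum_a\beta^{p^a}E^i_{a,a+i\lambda}$. The brackets
are those of matrix units, and the degrees $i$ add. We omit degrees which
are determined by the context. Writing $[s]=\lfloor s/m\rfloor$, we claim
that
\begin{equation}\label{eq:Eta}
\eta(E^i_{ab},E^j_{cd})=\sum_{b'\equiv b}A_i(b',d)\,([d]-[b'])
\qquad(i+j=N).
\end{equation}

Indeed, the terms of height $q^j$ in $f\circ\gamma-f$ are
$\binom{-\nu}{p^s}f_\nu\beta^{p^s}X^{-p^r(q^j-1)}$, for $0\leq\min(s,r)<m$.
Summation by parts in $r$ therefore gives
$$\omega(\gamma,\delta)=\sum_{0\leq\min(s,r)<m}[r]\binom{-\nu}{p^s}f_\nu\,
\beta^{p^s}\beta'^{\,p^r}.$$
Subtract the analogous expression for $\omega(\delta,\gamma)$, and fix the
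classes of $s$ and $r$ modulo $m$. The integer
$\Delta=([b]-[s])-([d]-[r])$ depends only on these classes. The admissible
terms contribute the sum of
$$A_i(b,d)([r]-[s])=A_i(b,d)([d]-[b]+\Delta).$$
The two terms with $y=1$ contribute $\varepsilon\vartheta^{p^b}\Delta$,
because for $\vartheta\neq0$ the conditions $r\equiv b$ and $s\equiv d$ are
equivalent. By \eqref{eq:Sum} the multiples of $\Delta$ cancel, and
\eqref{eq:Eta} follows.

\subsubsection{Vanishing of $\vartheta$}
Suppose $\vartheta\neq0$. For $a\in g\ZZ/m\ZZ$ and $0<i<N$ with $n\nmid i$,
put $C_i(a)=\eta(E^i_{ab},E^{N-i}_{ba})$. By \eqref{eq:Jacobi},
$$C_{i+j}(a)=C_i(a)+C_j(a+i\lambda)$$
whenever $i+j<N$ and none of $i,j,i+j$ is divisible by $n$. As $n\geq3$,
induction in steps of $1$ or $2$ gives
$C_i(a)=\sum_{l=0}^{i-1}C_1(a+l\lambda)$. By skew-symmetry,
$$0=C_1(a)+C_{N-1}(a+\lambda)=(N/n)\sum_{a'}C_1(a').$$
Hence $\sum_aC_i(a)=0$ for all $i$.

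On the other hand, if $t$ is the only admissible integer congruent to
$i\lambda$, then \eqref{eq:Sum} and \eqref{eq:Eta} give
$C_i(a)=\vartheta([a+t]-[a])$, so that $\sum_aC_i(a)=\vartheta t/g$. If
$m-\lambda=g$, this applies with $i=1$ and $t=-g$. If $m-\lambda>g$, it
applies with $t=g$ and with $0<i<n$ such that $i\lambda\equiv g$. Either
case contradicts $\vartheta\neq0$.

\subsubsection{Vanishing of $\eta$}
Now $\vartheta=0$. Each class modulo $m$ contains at most two admissible
integers. So by \eqref{eq:Sum} and \eqref{eq:Eta} it suffices to prove
$\eta=0$. The same formulas give zero on a class with at most one admissible
integer. Thus
\begin{gather}
\eta(E_{ab},E_{cd})=0\quad\mbox{if $b-d\in\{0,1,\dots,g-1\}$ in $\ZZ/m$,}
\label{eq:F1}\\
\eta(E^1_{cd},E_{ac})=0.\label{eq:F2}
\end{gather}
We also have
\begin{equation}\label{eq:F3}
\eta(E^i_{ab},E_{cd})=0\quad\mbox{if $i>n$, $b\neq a$ and $b\neq c$.}
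\end{equation}
For $b=d$ this is contained in \eqref{eq:F1}. Otherwise apply
\eqref{eq:Jacobi} with $x=E^{i-n}_{ab}$, $y=E^n_{bb}$ and $z=E_{cd}$. Here
$[y,z]=0$, and $[z,x]$ is a multiple of an element $E_{cb}$, which pairs
trivially with $y$ by \eqref{eq:F1}.

We show next that $z=E^1_{cd}$ lies in the radical of $\eta$. By
\eqref{eq:F2} and \eqref{eq:F3}, we need only pair it with $E^{N-1}_{aa}$
for $a\neq c$. Choose $a'\equiv a\bmod g$ with $a'-d\in\{0,\dots,g-1\}$.
Then $\eta(E_{a'a'},z)=0$ by \eqref{eq:F1}, so we may assume $a'\neq a$. As
$N>2n$, we can write $E_{aa}-E_{a'a'}=[x,y]$ with $x=E^i_{aa'}$, $n<i<2n$,
and $y=E_{a'a}$. If $a'\neq d$, both $x$ and $y$ commute with $z$. If
$a'=d$, then $[z,x]=0$ and $[y,z]=-E_{ca}$, which pairs trivially with $x$
by \eqref{eq:F3}. In both cases \eqref{eq:Jacobi} gives $\eta(E_{aa},z)=0$.

By \eqref{eq:Jacobi} the radical is a subalgebra. It contains the elements
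of degree $1$. By steps of $1$ or $2$ it therefore contains every $E^i_{ab}$
with $a\neq b$, and so also every $E^i_{aa}-E^i_{a'a'}$ with
$a\equiv a'\bmod g$. Finally, for any $E_{cd}$ and with $a'$ chosen as
above, $\eta(E_{aa},E_{cd})=\eta(E_{a'a'},E_{cd})=0$ by \eqref{eq:F1}. Thus
$\eta=0$. \qed

\section{Proof of Theorem~\ref{Theorem:Leading}}\label{section:Leading}
\subsection{Further apparatus}
Let $|K|\geq q^2$, and let $\Phi=\sum\phi_i\tau^i$ be as in the theorem.
Write $\kappa_i$, $W_i(Q)$, $V_i(Q)$ and $V_i$ for the quantities attached
to $\phi_i$, and put $\phi_i=0$ for $i<0$. For $Q=q^\ell$ with $\ell\geq1$,
equivariance says that the form \eqref{eq:Lambda} attached to $\phi_i$ is
\begin{equation}\label{eq:Equivariance}
\Lambda_{Q,W}(x,\beta)=\beta\,\phi_{i-\ell}[W-1](x)^Q.
\end{equation}
We measure $\Phi$ by its rate of growth
$$u=u(\Phi)=\limsup_{i\to\infty}\kappa_i/q^i.$$

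\begin{Lemma}\label{Lemma:Bound}
One has $V_i\leq q^{i+1}$ for all $i$, and hence $u\leq q$. If $K$ is
finite, there is $r\in R$ such that no coefficient $\phi$ of $\Phi-\Psi_qr$
has $\kappa(\phi)$ equal to a power of $q$.
\end{Lemma}

\begin{Lemma}\label{Lemma:Growth}
Suppose $u\geq1$. Then $u\in\DD\cup\{1\}$, and $\kappa_i\leq uq^i$ for all
large $i$, with equality infinitely often. Moreover there is a constant $C$
such that $W_{\ell+j}(q^\ell)\leq uq^j+C$ for all $\ell\geq0$ and all large
$j$. If $K$ is infinite, one can take $C=0$.
\end{Lemma}

\begin{Lemma}\label{Lemma:Top}
Suppose $u>1$, and if $K$ is finite suppose also $u<q$. Then there is
$\xi\in\tK$ such that $\phi_i[uq^i-1](z)=\xi^{q^i}z$ for all large $i$.
\end{Lemma}

\subsection{Deduction of the theorem from the lemmas}
Suppose $u>1$, so that $u\in\DD$. If $K$ is finite and $u=q$, subtract from
$\Phi$ the map $\Psi_qr$ of Lemma~\ref{Lemma:Bound}. Otherwise subtract
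$\Psi_u\xi$, with $\xi$ as in Lemma~\ref{Lemma:Top}. In either case the new
map has $\kappa_i<uq^i$ for all large $i$, so by Lemma~\ref{Lemma:Growth}
its rate of growth is less than $u$. The subtraction changes $\phi_0$ by a
multiple of $a_{u-1}$.

Since $\DD$ is finite, we may therefore assume $u\leq1$. Then
$\kappa_i\leq q^i$ for large $i$, so $\phi_i$ is invariant under $1+\tau^i$
by \eqref{eq:Expansion}. By equivariance this element changes $\phi_i$ by
$\phi_0^{q^i}$. Hence $\phi_0=0$. \qed

\subsection{Proof of Lemma~\ref{Lemma:Bound}}
First let $K$ be finite. The function $z(\gamma)=\Phi(c_\gamma)$ satisfies
$z(\gamma\delta)=z(\gamma)+\gamma z(\delta)$. Since $1+\tau^n$ is central,
it follows that $z(\gamma)=(\gamma-1)x$ with
$x=\tau^{-n}z(1+\tau^n)\in K((\tau))$. So $z$ vanishes as soon as
$z(1+\tau)=0$. By \eqref{eq:Cocycle}, $\Psi_q(c_{1+\tau})$ is a unit of $R$.
Hence for some $r\in R$ the map $\Phi-\Psi_qr$ kills every $c_\gamma$. By
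\eqref{eq:Cocycle} again, this $r$ has the required property.

The $i$th coefficient of $\Psi_qr$ is a combination of the $a_{q^l-1}$ with
$l\leq i+1$. For $Q\geq q$, a $Q$-move from $q^l-1$ with positive result has
$J=1$ and reaches the height $q^l/Q$. So $\Psi_qr$ satisfies the asserted
bound. For finite $K$ we may thus assume that no $\kappa_i$ is a power of
$q$.

Now argue by induction on $i$, for arbitrary $K$. We have $V_0\leq q$ by
Theorem~\ref{Theorem:Invariants}. Suppose $i\geq1$ and $V_i>q^{i+1}$. For
extremal $Q=q^\ell$ we have $W_i(Q)>q^{i-\ell+1}\geq\kappa_{i-\ell}$, so the
right side of \eqref{eq:Equivariance} vanishes for $W=W_i(Q)$. As
$V_i>q^2$, Lemma~\ref{Lemma:Extremal} shows that $K$ is finite and that
$\kappa_i$ is a power of $q$. This has been excluded. \qed

\subsection{Proof of Lemma~\ref{Lemma:Growth}}
Suppose that $v>0$ and that $\kappa_j\leq vq^j$ for all $j\geq j_0$, where
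$j_0\geq1$. We claim that
\begin{equation}\label{eq:Convex}
W_{\ell+j}(q^\ell)\leq vq^j+q^{j_0}\qquad(\ell\geq0,\ j\geq j_0).
\end{equation}
Fix $i\geq j_0$, and put $w_\ell=W_i(q^\ell)$ and
$e_\ell=w_\ell-vq^{i-\ell}$. Then $e_0\leq0$. Suppose that $e_\ell>0$ for
some $\ell\leq i-j_0$. For $Q=q^\ell$ and $W=w_\ell$ the form
\eqref{eq:Equivariance} vanishes, and by Lemma~\ref{Lemma:Moves}(a) all
sources exceed $1$. So there are partners $y,y'$ with $y'\geq q^2y>q^2$.
This is impossible for infinite $K$, in which case \eqref{eq:Convex} holds
without the term $q^{j_0}$. For finite $K$, parts (b) and (c) of
Lemma~\ref{Lemma:Moves} give
$$w_\ell-w_{\ell+1}\leq(q-1)y\leq(q-1)y'/q^2\leq(w_{\ell-1}-w_\ell)/q,$$
that is, $e_{\ell+1}-e_\ell\geq(e_\ell-e_{\ell-1})/q$. From its first
positive term onward, the sequence $e_\ell$ thus increases up to the index
$i-j_0+1$. There it is at most $q^{j_0}$, by Lemma~\ref{Lemma:Bound}. This
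proves \eqref{eq:Convex}.

Applying \eqref{eq:Convex} for every $v>u$, we get
$\limsup V_i(q)/q^i\leq u$. If $\kappa_i^\flat>q$, the principal $q$-move
from $\kappa_i-1$ gives
$$V_i(q)\geq q\kappa_i\left(1-\frac{q-1}{\kappa_i^\flat}\right)
\geq\frac{2q}{q+1}\,\kappa_i\geq\frac43\,\kappa_i.$$
So for large $i$, either $\kappa_i/q^i\leq4u/5$, or $\kappa_i/q^i$ lies in
the finite set $\{d\in\PP\mid d^\flat<q,\ 4/5\leq d\leq q\}$. This proves
the assertions about $u$ and $\kappa_i$. We can now take $v=u$ in
\eqref{eq:Convex}. \qed

\subsection{Proof of Lemma~\ref{Lemma:Top}}
Put $\theta_i=\phi_i[uq^i-1]$. Throughout the proof $Q=q^\ell$ and
$i=\ell+j$, where $\ell$ and $j$ both exceed a sufficiently large constant
depending on $\Phi$.

\subsubsection{Location of the sources}
Let $K$ be finite, so that $1<u<q$, and suppose that $W=W_i(Q)\geq uq^j$. By
Lemma~\ref{Lemma:Growth}, $W/q^j$ is close to $u$. Suppose that a source
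$y>1$ lies outside $[q^j,q^{j+1}]$, so that $y\leq q^j/p$ or
$y\geq pq^{j+1}$. Let $Q'$ be the endpoint of this interval which lies
between $y$ and $W$. Lemma~\ref{Lemma:Moves}(d) gives
$V_i(Q')\geq(1+\epsilon)uq^i$, with $\epsilon>0$ depending only on $u$ and
$q$. But $V_i(Q')\leq uq^i+Cq^{j+1}$ by Lemma~\ref{Lemma:Growth}, a
contradiction because $\ell$ is large.

So all sources exceeding $1$ lie in $[q^j,q^{j+1}]$, and no two of them are
partners. As in the preceding proof, this rules out $W>uq^j$. Hence
$W_i(Q)\leq uq^j$, which we already know for infinite $K$.

For every $K$ we may therefore take $W=uq^j$ in \eqref{eq:Lambda}. There are
no sources below $1$, because $\kappa_i\leq uq^i$. By
\eqref{eq:Equivariance},
\begin{equation}\label{eq:Top}
\theta_i(x^Q\beta)+\sum_{y>1}T_y(x,\beta)=\beta\,\theta_j(x)^Q,
\end{equation}
where for finite $K$ only $y\in[q^j,q^{j+1}]$ contribute.

\subsubsection{The case $|K|>q^2$}
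Fix a large $j$, with $j\equiv1\bmod n$ if $K$ is finite. Then no source
$y>1$ in \eqref{eq:Top} is equivalent to $1$. The right side is linear in
$\beta$, so Lemma~\ref{Lemma:Separation} gives $\theta_i(z)=\xi_iz$ with
$\xi_i\in\tK$, for all large $i$. Now choose $j$ again, so large that this
applies to $\theta_j$ as well. The right side of \eqref{eq:Top} becomes
$\xi_j^Qx^Q\beta$, and Lemma~\ref{Lemma:Separation} gives $\xi_i=\xi_j^Q$.
So $\xi=\xi_j^{1/q^j}$ has the required property.

\subsubsection{The case $|K|=q^2$}
Write $\bar z=z^q$. The interval $[q^j,q^{j+1}]$ contains exactly one
$y\sim1$, namely the endpoint $y=q^{\ell'}$ with $\ell'$ even. Put
$j'=i-\ell'\in\{\ell-1,\ell\}$.

Take $\ell$ odd. The number $-\nu_y=1+y/Q-(uq^j+y)$ has the digit $1$ at
both of the places $1$ and $y/Q$. Hence $T_y=t(x\bar\beta)$, where
$t=\phi_i[\nu_y]$. Consider also equation \eqref{eq:Top} for the pair
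$(\ell',j')$. Its term with index $Q$ comes from the number
$$uq^{j'}-1+Q-Q/y=\nu_yQ/y,$$
so this term equals $t(\bar x\beta)$. No other term of that equation lies in
the same class. By Lemma~\ref{Lemma:Separation}, $t$ is linear, say
$t(z)=t_0z$.

In the equation for $(\ell,j)$, the same lemma shows that
$\theta_i(\bar x\beta)+t_0x\bar\beta$ is linear in $\beta$. So for all large
$i$ we have
$$\theta_i(z)=\xi_iz+\mu_i\bar z,\qquad\mu_i=-t_0.$$
After increasing the lower bound on $\ell$ and $j$, we may use this form for
$\theta_j$ and $\theta_{j'}$ too. Comparing the coefficients of
$\bar x\beta$ in each of the two equations gives
$$\xi_i=\xi_j^Q,\qquad t_0=\mu_{j'}.$$
The first relation holds for all large $j$ and all large odd $\ell$. It
shows that $\xi_i^{1/q^i}$ is eventually constant. The second shows that
\begin{equation}\label{eq:Mu}
\mu_i=-\mu_{j'}\quad\mbox{whenever $j'$ is large and $i-j'$ is large and
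even,}
\end{equation}
since we can take for $\ell$ the odd one of $j'$ and $j'+1$.

If $p$ is odd, apply \eqref{eq:Mu} to three widely spaced indices of the
same parity. This gives $\mu_i=0$ for large $i$. If $p=2$, take $\ell$ even
and $j\in\{\ell-1,\ell\}$. Then $y=Q$, and $\nu_y=uq^j-2+Q$ is even, so
$T_y=0$. Hence $\theta_i$ is linear and $\mu_i=0$ for $i=2\ell-1$ and
$i=2\ell$. By \eqref{eq:Mu}, again $\mu_i=0$ for all large $i$. \qed

\end{document}
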